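# Sharp total variation error bounds for geometric approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peköz, Röllin and Ross bounded the distance from a distribution to the geometric law by coupling the distribution with its discrete equilibrium transform. We strengthen their theorem to a two-sided estimate that needs no coupling and is asymptotically exact whenever their bounds tend to zero. We then find the true order of the error in three of their examples: geometric sums, the critical Galton–Watson process conditioned on non-extinction, and the degree of a random node in the preferential attachment graph. For the branching process we determine the order for every aperiodic critical offspring law, with no further moment assumption. Under a third moment, the bound $n^{-1/4}\log n$ is replaced by $(c+o(1))\,n^{-1}\log n$ with an explicit constant $c$.

## 1. Introduction

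Counts and waiting times driven by rare events are often nearly geometric, and the size of the error is usually harder to find than the limit. Peköz, Röllin and Ross [11] used Stein's method to bound this error for a positive, integer-valued $W$ with mean $1/p$. Their main theorem compares $W$ with a variable $W^e$ having the discrete equilibrium distribution
$$
\mathbb P(W^e=k)=p\,\mathbb P(W\ge k),\qquad k\ge1 .
$$
The resulting bound is one-sided. It contains a conditional smoothness term, which in examples can cost a power of the small parameter.

We work instead with the renewal sequence $(u_k)$ of $W$, which equals $p$ for all $k\geq1$ exactly when $W$ is geometric. The quantity
$$
\kappa(W)=\sum_{k\ge1}|u_k-p|
$$
measures, up to constant factors, what the best couplings of $W$ and $W^e$ can achieve. Our main theorem contains the main bound of [11] and evaluates the distance to the geometric law with relative error at most $2\kappa(W)$. The argument is elementary. It is useful because $\kappa$ is subadditive under the formation of random sums.

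The first application is to sums of a geometric number of terms, with mean number $1/a$. The bound of [11] has order $\sqrt a$. We show that for identically distributed terms the true order is $a$, and we find the constant. We also show that $\sqrt a$ cannot be improved when the terms only share their mean.

The principal application is to Yaglom's theorem for a critical Galton–Watson process $(Z_n)$. Under a third moment and a smoothness condition, [11] gives the total variation rate $n^{-1/4}\log n$. We know of no better rate stated in this metric. In the Wasserstein metric the rate $n^{-1}\log n$ is due to Peköz and Röllin [10], and varying environments are treated in [3]. We prove that for every aperiodic critical offspring law that is not linear fractional, the total variation error has exactly the order
$$
\mathbb P(Z_n>0)+\bigl|\mathbb P(Z_{2n}>0\mid Z_n>0)-\tfrac12\bigr| .
$$
For finite variance we express the order through the offspring law, and for finite third moment we find the asymptotic constant.

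The last application is to the degree of a random node in the preferential attachment graph of [2]. Here the known rate is $n^{-1}\log n$ [11, 12]; see [1] for more general models. A direct argument shows that the error lies between $2/(3n)$ and $11/(12n)$.

Several of our tools come from earlier work. Shape functions and their composition formula are taken from Kersting [5]. Nagaev and Vakhtel [8], sharpening the local limit theorem of Kesten, Ney and Spitzer [6], compared $Z_n$ with a linear fractional process through the $\ell^1$ norm of a difference of reciprocals of generating functions. Their estimates give total variation convergence under finite variance, without a rate.

The closest work is that of Xia and Zhang [15] on local limits in varying environments. They apply Wiener's lemma to the shape function, and their composition estimate would lead quickly to the upper bound in the first case of (4.2) when the offspring number $\xi$ has $\mathbb E\,\xi^2\log^+\xi<\infty$. To our knowledge the lower bounds, the exact constant, the second case of (4.2) and the treatment of infinite variance are new. Sums resembling $\kappa$ also occur in the hitting time bounds of Peköz [9] and of Daly and Lefèvre [4].

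Section 2 contains the general theorems. Sections 3, 4 and 5 treat geometric sums, the branching process and the random graph, in that order.

## 2. Main results

Let $\operatorname{Ge}(p)$ be the geometric law on $\{1,2,\dots\}$ with mean $1/p$. As in [11], let $d_1=d_{\rm TV}$, and let $d_2$ be the local metric, that is, the largest difference of point probabilities. Inside a metric we write a random variable for its law.

For a power series $a(s)=\sum_{k\ge0}a_ks^k$ and $0\le x\le1$, put
$$
\|a\|=\sum_k|a_k|,\qquad |a|_1=\tfrac12\|a\|,\qquad |a|_2=\sup_k|a_k|,\qquad [a]_x=\sum_k|a_k|\min(1,kx).
$$
Thus $d_l$ is the $|\cdot|_l$-distance between generating functions, and $|ab|_l\le\|a\|\,|b|_l$. Let $\mathcal A=\{a:\|a\|<\infty\}$.

If $F$ is a probability generating function (pgf), then
$$
\|a\circ F\|\le\|a\|,\qquad \|1-F\|=2(1-F(0)),\qquad \Bigl\|\frac{1-F}{1-s}\Bigr\|=F'(1).
$$
Write $\nabla_Fa=a\circ F-a(F(0))$. We often use the inequalities
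$$
\tfrac12\min(1,kx)\le1-(1-x)^k\le\min(1,kx),\qquad\quad \|\nabla_Fa\|\le[a]_{1-F(0)}. \tag{2.1}
$$
The last follows from $\|F^k-F(0)^k\|=1-F(0)^k$. The pgf $\gamma_p$ of $\operatorname{Ge}(p)$ satisfies
$$
\frac1{1-\gamma_p}=1+\frac{ps}{1-s},\qquad \gamma_p-\gamma_r=\frac{p-r}{p}\,\gamma_p(1-\gamma_r),\qquad\|(1-s)\gamma_p\|=2p. \tag{2.2}
$$

We recall Theorem 2.1 of [11]. Couple $W$ and $W^e$, put $D=W-W^e$, and take a $\sigma$-algebra $\mathcal F\supseteq\sigma(D)$ and an event $A\in\mathcal F$. Let $S_l=\|(1-s)^l\pi\|$, where $\pi$ is the conditional pgf of $W$ given $\mathcal F$. Then
$$
d_l(W,\operatorname{Ge}(p))\le R_l:=\mathbb E\{|D|S_lI_A\}+2\mathbb P(A^c),\qquad d_{\rm TV}(W^e,\operatorname{Ge}(p))\le p\,\mathbb E|D|. \tag{2.3}
$$

**Definition 2.1.** Let $W$ be a positive, integer-valued random variable with pgf $g$ and mean $1/p$. Let $u_k$ be the probability that $k$ is a partial sum of a sequence of independent copies of $W$. Define
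$$
\rho_W=\sum_{k\ge1}(u_k-p)s^k=\frac1{1-g}-\frac1{1-\gamma_p},\qquad \kappa(W)=\|\rho_W\|,\qquad \Lambda_l(W)=|(1-\gamma_p)^2\rho_W|_l .
$$

**Theorem 2.1.** *Let $W$ be as in Definition 2.1 and let $l\in\{1,2\}$. Put $\delta_l=d_l(W,\operatorname{Ge}(p))$, $b_l=d_l(W,W^e)$, $\kappa=\kappa(W)$ and $w=p\inf\mathbb E|D|$, the infimum being over all couplings. For every choice of the coupling, $\mathcal F$ and $A$,*
$$
\delta_l\le2b_l=2|(1-g)\rho_W|_l\le R_l,\qquad\text{and}\qquad \delta_1\le2\kappa. \tag{2.4}
$$
*If $\kappa<\infty$, then*
$$
(1-2\kappa)\,\delta_l\le\Lambda_l(W)\le(1+2\kappa)\,\delta_l. \tag{2.5}
$$
*If $b_1<1/2$, then*
$$
\max(b_1,w)\le\kappa\le\frac{2b_1+w}{1-2b_1}. \tag{2.6}
$$

The next theorem computes $\rho_W$ for iterated random sums. The *shape function* of a pgf $F$ with mean $m\in(0,\infty)$ is
$$
\varphi_F=\frac1{1-F}-\frac1{m(1-s)} .
$$

**Theorem 2.2.** *Let $F_1,\dots,F_n$ be pgfs with means $m_1,\dots,m_n\in(0,\infty)$. Put $G_j=F_{j+1}\circ\dots\circ F_n$, with $G_n(s)=s$. Put $q_j=1-G_j(0)$ and $\mu_j=m_1\cdots m_j$, with $\mu_0=1$. If $Z$ has pgf $G_0$ and $W$ has the law of $Z$ given $Z>0$, then*
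$$
\rho_W=q_0\sum_{j=1}^n\frac{\nabla_{G_j}\varphi_{F_j}}{\mu_{j-1}},\qquad\quad d_{\rm TV}\Bigl(W,\operatorname{Ge}\Bigl(\frac{q_0}{\mu_n}\Bigr)\Bigr)\le2q_0\sum_{j=1}^n\frac{[\varphi_{F_j}]_{q_j}}{\mu_{j-1}}. \tag{2.7}
$$

**Remark 2.2.** If $R_1<1$, then (2.4) and (2.6) give $\kappa\le(R_1+p\mathbb E|D|)/(1-R_1)$. So whenever the total variation bounds in (2.3) tend to zero, $\Lambda_l(W)$ is asymptotically equal to the error.

**Remark 2.3.** If $W\ge0$ has mean $(1-p)/p$, apply Theorem 2.1 to $W+1$. The law of $(W+1)^e$ is the mixture $p\,\mathcal L(W+1)+(1-p)\,\mathcal L(W^{e_0}+1)$, where $W^{e_0}$ is as in [11]. Hence (2.4) also contains the main bound of [11, Theorem 2.2].

Call a non-negative integer variable *aperiodic* if the greatest common divisor of its support is $1$. The following lemma is standard; compare [15].

**Lemma 2.3.** *Let $X$ be aperiodic with pgf $F$ and mean $m\in(0,\infty)$, and put $h=(1-F)/(1-s)$. Then $1/h\in\mathcal A$. If $\mathbb EX^2<\infty$, then $\varphi_F\in\mathcal A$ and $\varphi_F(1)=\mathbb E\binom X2/m^2$.*

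*Proof.* Wiener's lemma states that an element of $\mathcal A$ with no zero in the closed unit disc is invertible in $\mathcal A$ (see [13, Chapter 11]). It applies to $h$, since $h(1)=m$ and, by aperiodicity, $F(s)\ne1$ elsewhere in the disc. Moreover $\varphi_F=t/(mh)$, where $t=(m-h)/(1-s)$ has coefficients $\mathbb E(X-k-1)_+$. These sum to $\mathbb E\binom X2$. ∎

*Proof of Theorem 2.1.* Write $\gamma=\gamma_p$ and $\rho=\rho_W$. Let $g^e=ps(1-g)/(1-s)$ be the pgf of $W^e$, and put $\eta=g-g^e$. By (2.2),
$$
\eta=(1-g)\rho,\qquad g-\gamma=(1-\gamma)(1-g)\rho=(1-\gamma)\eta. \tag{2.8}
$$
This gives $\delta_l\le2b_l=2|(1-g)\rho|_l$ and $b_1\le\kappa$.

Given $\mathcal F$, the pgf of $W^e$ is $s^{-D}\pi$. We have
$$
|\pi-s^{-D}\pi|_l\le|D|\,|(1-s)\pi|_l\le\tfrac12|D|S_l .
$$
For $l=2$ we used that a sequence vanishing at both ends is bounded by half its total variation. Use this estimate on $A$, and the bound $1$ on $A^c$. Taking expectations gives $2b_l\le R_l$, which completes (2.4).

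Substituting $1-g=(1-\gamma)-(g-\gamma)$ in (2.8) gives
$$
(1-\gamma)^2\rho=(g-\gamma)\{1+(1-\gamma)\rho\}.
$$
Since $\|(1-\gamma)\rho\|\le2\kappa$, we obtain (2.5).

Finally, $\inf\mathbb E|D|$ is the $\ell^1$ distance between the two distribution functions. Hence $w=\|ps\eta/(1-s)\|=\|g^e\rho\|\le\kappa$. Also $\rho=\eta/(1-g)=\eta\{1+ps/(1-s)+\rho\}$, that is,
$$
(1-\eta)\rho=\eta+\frac{ps\,\eta}{1-s}.
$$
If $\|\eta\|=2b_1<1$, then $\|1/(1-\eta)\|\le1/(1-2b_1)$, and (2.6) follows. ∎

*Proof of Theorem 2.2.* By the definition of the shape function,
$$
\frac1{1-G_{j-1}}=\frac1{m_j(1-G_j)}+\varphi_{F_j}\circ G_j .
$$
Divide by $\mu_{j-1}$, sum over $j$, and subtract the value at $s=0$. This gives
$$
\frac1{1-G_0}=\frac1{q_0}+\frac{s}{\mu_n(1-s)}+\sum_{j=1}^n\frac{\nabla_{G_j}\varphi_{F_j}}{\mu_{j-1}}. \tag{2.9}
$$
The pgf $g$ of $W$ satisfies $1-g=(1-G_0)/q_0$, and $\mathbb EW=\mu_n/q_0$. Multiplying (2.9) by $q_0$ therefore gives the formula for $\rho_W$. The bound follows from (2.1) and (2.4). ∎

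## 3. Applications to geometric sums

Let $X_1,X_2,\dots$ be independent, positive, integer-valued random variables with common mean $\mu$. Let $N$ be an independent positive integer variable with mean $1/a$, and put $W=\sum_{j=1}^NX_j$.

**Theorem 3.1.** *Suppose that the $X_j$ are copies of an aperiodic $X$ with $\mathbb EX^2<\infty$. Then $\kappa(X)<\infty$ and*
$$
d_{\rm TV}(W,\operatorname{Ge}(a/\mu))\le2\kappa(N)+2a\,\kappa(X).
$$
*If $N\sim\operatorname{Ge}(a)$, then $\kappa(N)=0$ and*
$$
\lim_{a\to0}\frac{d_{\rm TV}(W,\operatorname{Ge}(a/\mu))}a=\frac{\kappa(X)}2+\Bigl(\frac12+e^{-2}\Bigr)\Bigl|\frac{\mathbb EX^2+\mu}{2\mu^2}-1\Bigr|.
$$

**Theorem 3.2.** *There is $c>0$ with the following property. For all small $a$ and $N\sim\operatorname{Ge}(a)$, one can choose each $X_j$ to be either $\operatorname{Ge}(1/2)$ or uniform on $\{1,2,3\}$ so that $d_{\rm TV}(W,\operatorname{Ge}(a/2))\ge c\sqrt a$.*

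**Remark 3.1.** The variables in Theorem 3.2 satisfy the hypotheses of [11, Theorem 3.1] uniformly in $a$. The order $\sqrt a$ obtained there is therefore optimal in that generality.

*Proof of Theorem 3.1.* Let $F$ be the pgf of $X$. Then $\rho_X=\varphi_F-\varphi_F(0)$, so Lemma 2.3 gives $\kappa(X)<\infty$ and $\rho_X(1)=(\mathbb EX^2+\mu)/(2\mu^2)-1$. Theorem 2.2 with $n=2$ gives $\rho_W=\rho_N\circ F+a\rho_X$. The bound now follows from (2.4).

Let $N\sim\operatorname{Ge}(a)$ and $\gamma=\gamma_{a/\mu}$. By (2.5), it suffices to find the limit of $\frac12\|(1-\gamma)^2\rho_X\|$. Since $\|\gamma(1-s^k)\|\le2\min(1,ka/\mu)$, dominated convergence gives $\|\gamma(\rho_X-\rho_X(1))\|\to0$. Hence, in norm,
$$
(1-\gamma)^2\rho_X=\rho_X-\rho_X(1)(2\gamma-\gamma^2)+o(1).
$$
The coefficients of $2\gamma-\gamma^2$ tend to zero uniformly, so in the limit the norms of the two terms add. A Riemann sum gives
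$$
\|2\gamma-\gamma^2\|\to\int_0^\infty|2-x|e^{-x}\,dx=1+2e^{-2},
$$
which completes the proof. ∎

*Proof of Theorem 3.2.* Put $\theta=\sqrt a$, $z=e^{i\theta}$ and $J=\{j\ge1:\cos(2(j-1)\theta)\ge1/2\}$. Let $X_j$ be uniform for $j\in J$ and geometric otherwise. The proof of [11, Theorem 3.1] shows that we may take $W^e=\sum_{j<N}X_j+X_N^e$, where the $X_j^e$ are independent of everything else. With $\eta$ as in (2.8),
$$
\eta(z)=\mathbb E\bigl\{z^{X_1+\dots+X_{N-1}}(z^{X_N}-z^{X_N^e})\bigr\}.
$$

For $j\notin J$ we have $\mathbb E(z^{X_j}-z^{X_j^e})=0$. For $j\in J$ this expectation is $i\theta/3+O(a)$, since $\mathbb EX_j^e=5/3$. Moreover,
$$
\mathbb Ez^{X_j}=\exp\bigl(2i\theta-\tfrac a2\operatorname{Var}X_j\bigr)+O(a^{3/2}),\qquad \operatorname{Var}X_j\le2 .
$$
All these factors have modulus at most $1$, and $\mathbb EN=1/a$. Therefore
$$
\operatorname{Im}\eta(z)\ge\frac\theta6\,\mathbb E\{I_{N\in J}\,e^{-aN}\}-O(a).
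$$
For small $a$, the set $J$ contains at least a quarter of the integers in $[1,1/a]$, so the expectation is bounded away from zero. Since $\gamma_{a/2}(z)\to0$, (2.8) gives $2d_{\rm TV}(W,\operatorname{Ge}(a/2))\ge|(1-\gamma_{a/2}(z))\eta(z)|\ge c\sqrt a$. ∎

## 4. Application to the critical Galton–Watson branching process

Let $Z_0=1,Z_1,\dots$ be a Galton–Watson process whose offspring number $\xi$ is aperiodic, with $\mathbb E\xi=1$ and $\mathbb P(\xi=1)<1$. Put $Q_n=\mathbb P(Z_n>0)$, so that $Q_n\downarrow0$. Let $Y_n$ have the law of $Z_n$ given $Z_n>0$; its mean is $1/Q_n$. We call $\xi$ *linear fractional* if $Y_1$ is geometric. In that case $Y_n\sim\operatorname{Ge}(Q_n)$ for all $n$.

In this section $c$ and $C$ are positive constants that depend only on the law of $\xi$. We write $a_n\asymp b_n$ if $c\,b_n\le a_n\le C\,b_n$ for all large $n$. We do not give these constants explicitly.

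**Theorem 4.1.** *If $\xi$ is not linear fractional, then*
$$
d_{\rm TV}(Y_n,\operatorname{Ge}(Q_n))\asymp Q_n+\Bigl|\frac{Q_{2n}}{Q_n}-\frac12\Bigr|. \tag{4.1}
$$

When $\sigma^2=\operatorname{Var}\xi<\infty$, put
$$
p_n=\frac2{\sigma^2n},\qquad \chi=\frac{2\,\mathbb E\{\xi(\xi-1)(\xi-2)\}}{3\sigma^4}-1\in[-1,\infty].
$$

**Theorem 4.2.** *If $\sigma^2<\infty$, then*
$$
d_{\rm TV}(Y_n,\operatorname{Ge}(p_n))\asymp\frac1n+\Bigl|\frac{Q_n}{p_n}-1\Bigr|\asymp
\begin{cases}\dfrac1n\displaystyle\sum_{j=1}^n\mathbb E\{\xi^2\min(1,\xi/j)\},&\chi\ne0,\\[3mm]
\dfrac1n\,\mathbb E\{\xi^3\log(1+\xi\wedge n)\},&\chi=0.\end{cases} \tag{4.2}
$$

**Theorem 4.3.** *If $\mathbb E\xi^3<\infty$, then*
$$
\lim_{n\to\infty}\frac n{\log n}\,d_{\rm TV}(Y_n,\operatorname{Ge}(p_n))=\lim_{n\to\infty}\frac n{\log n}\,\inf_{0<p\le1}d_{\rm TV}(Y_n,\operatorname{Ge}(p))=|\chi|.
$$

**Remark 4.1.** Theorem 4.1 shows that Yaglom's theorem holds in total variation whenever it holds weakly. Indeed, if $Q_nY_n$ converges to the standard exponential law, then $Q_{2n}/Q_n=1-\mathbb E(1-Q_n)^{Y_n}\to1/2$. By Slack's theorem [14], this covers the infinite variance laws with pgf $s+(1-s)^2\ell(1-s)$, where $\ell$ is slowly varying at zero.

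**Remark 4.2.** Theorem 4.2 gives necessary and sufficient conditions for each rate. The distance in (4.2) is

- $O(n^{-\delta})$, for $0<\delta<1$, if and only if $\mathbb E\{\xi^2I_{\xi>x}\}=O(x^{-\delta})$;
- $O(n^{-1}\log n)$ if and only if $\mathbb E\xi^3<\infty$;
- $O(n^{-1})$ if and only if $\chi=0$ and $\mathbb E\,\xi^3\log(1+\xi)<\infty$.

For Poisson offspring, the limit in Theorem 4.3 is $1/3$.

**Remark 4.3.** Aperiodicity is necessary for convergence, and it is weaker than the condition $d_{\rm TV}(\xi,\xi+1)<1$ of [11]. If the support has greatest common divisor $d>1$, the theorems apply to the aperiodic offspring number $(\xi_1+\dots+\xi_d)/d$, where the $\xi_i$ are independent copies of $\xi$. The corresponding conditioned generation size is within $dQ_n$ of $Y_n/d$ in total variation.

We now set up the proofs. Let $f$ be the pgf of $\xi$, let $f_j$ be its iterates, and let $g_j$ be the pgf of $Y_j$. Write $\varphi=\varphi_f$ and $\nabla_j=\nabla_{f_j}$. Put
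$$
h=\frac{1-f}{1-s},\qquad t=\frac{1-h}{1-s}=\sum_{k\ge0}t_ks^k,\qquad t_k=\mathbb E(\xi-k-1)_+ .
$$
Then $h$ is a pgf, $1\ge t_k\downarrow0$, $t(1)=B:=\sigma^2/2\le\infty$ and $t'(1)=\mathbb E\binom\xi3$. Since $h=1-(1-s)t$,
$$
\varphi=\frac th,\qquad\varphi'=\frac{t'-t^2}{h^2}. \tag{4.3}
$$
In particular $\varphi'(1)=\chi B^2$ when $\mathbb E\xi^3<\infty$. For $0\le x<1$ we also have
$$
t(x)^2\le2\sum_kt_kx^k\sum_{i\le k}t_i\le4(1+t'(x)). \tag{4.4}
$$

Put $\Psi_n=\sum_{j<n}\nabla_j\varphi$. By (2.7) and (2.9),
$$
\rho_{Y_n}=Q_n\Psi_n,\qquad\frac1{1-f_n(s)}=\frac1{Q_n}+\frac s{1-s}+\Psi_n(s). \tag{4.5}
$$
Thus $\xi$ is linear fractional exactly when $\varphi$ is constant. When $B<\infty$ we use Kolmogorov's estimate $Q_n\sim1/(Bn)$ [6].

Call $\xi$ *exceptional* if $\mathbb E\xi^3<\infty$ and $\chi=0$, and *generic* otherwise. Define
$$
\omega(x)=\begin{cases}1+t'(x),&\xi\text{ generic},\\ t'(1)-t'(x),&\xi\text{ exceptional},\end{cases}\qquad\quad\Omega_n(s)=\sum_{j<n}\int_{f_j(0)}^{f_j(s)}\omega(x)\,dx .
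$$
The first lemma shows that there is essentially no cancellation in $\Psi_n$ on the real interval.

**Lemma 4.4.** *There is $\epsilon\in\{-1,1\}$ such that*
$$
c\,\Omega_n(s)-C\le\epsilon\Psi_n(s)\le C\,\Omega_n(s)+C
$$
*for all $n$ and all $s\in[0,1)$, and also for $s=1$ if $B<\infty$.*

*Proof.* We have $\Psi_n(s)=\sum_{j<n}\int_{f_j(0)}^{f_j(s)}\varphi'(x)\,dx$.

Let $\xi$ be generic. We claim that $\varphi'/\omega$ has a finite nonzero limit at $1$. This is clear if $\mathbb E\xi^3<\infty$. Otherwise $t'(x)\to\infty$. Since $\sum_{i\le k}t_i=o(k)$, the first inequality in (4.4) gives $t(x)^2=o(t'(x))$, and by (4.3) the limit is $1$.

Hence $c\,\omega\le\epsilon\varphi'\le C\omega$ on some interval $[x_0,1)$. Both functions are bounded on $[0,x_0]$, and only finitely many $j$ have $f_j(0)<x_0$. This proves the lemma in the generic case.

If $\xi$ is exceptional, then $t'(1)=t(1)^2$, and $t$ and $h^{-2}$ are Lipschitz on $[0,1]$. So (4.3) gives $\varphi'(x)=-\omega(x)+O(1-x)$. The error term contributes at most $C\sum_jQ_j^2<\infty$. ∎

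**Lemma 4.5.** *If $\mathbb E\xi^3<\infty$, then for all $j\ge0$,*
$$
\|\nabla_j\varphi-\chi B^2Q_jg_j\|\le CQ_j\{Q_j+t'(1)-t'(1-Q_j)\}.
$$

*Proof.* Put $F_v=1-Q_j+vQ_jg_j$, so that $F_0=f_j(0)$ and $F_1=f_j$. Then
$$
\nabla_j\varphi-\varphi'(1)Q_jg_j=Q_jg_j\int_0^1\{\varphi'\circ F_v-\varphi'(1)\}\,dv .
$$
Since $\|F_v\|\le1$ and $\|1-F_v\|\le2Q_j$, we have $\|1-F_v^k\|\le2\min(1,kQ_j)$. The integrand therefore has norm at most $2[\varphi']_{Q_j}$.

In general $[ab]_x\le[a]_x\|b\|+\|a\|[b]_x$ and $[a]_x\le x\|a'\|$. The series $t$, $t'$, $h'$ and $1/h$ lie in $\mathcal A$, the last by Lemma 2.3. Hence (4.3) gives $[\varphi']_x\le C(x+[t']_x)$. Finally, $[t']_x\le2\{t'(1)-t'(1-x)\}$ by (2.1). ∎

The next lemma is the key step. It bounds a coefficient norm by a value at one real point.

**Lemma 4.6.** *For all $n\ge1$, $\ \|(1-f_n)\Psi_n\|\le CQ_n\{1+\Omega_n(1-Q_n)\}$.*

*Proof.* Put $c_0=(1-Q_1)^{1/Q_1}>0$. For $j\ge1$, Jensen's inequality gives
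$$
1-Q_{2j}/Q_j=\mathbb E(1-Q_j)^{Y_j}\ge(1-Q_j)^{1/Q_j}\ge c_0 .
$$
Together with $1-Q_n\ge c_0$, this yields
$$
Q_j-Q_{n+j}\ge c_0Q_j,\qquad0\le j<n. \tag{4.6}
$$
Since $f_j(1-Q_n)=1-Q_{n+j}$, we can write
$$
\Omega_n(1-Q_n)=\sum_{j<n}I_j,\qquad I_j=\int_{1-Q_j}^{1-Q_{n+j}}\omega(x)\,dx .
$$

If $\xi$ is exceptional, then $\omega$ is concave and non-increasing, and $\omega(1)=0$. So (4.6) gives $I_j\ge\frac14c_0Q_j\,\omega(1-Q_j)$. Lemma 4.5 now gives $\|\Psi_n\|\le C(1+\sum_jI_j)$. As $\|1-f_n\|=2Q_n$, this case is proved.

Let $\xi$ be generic. It suffices to show that $\|(1-f_n)\nabla_j\varphi\|\le CQ_nI_j$ for each $j<n$. With $x=1-Q_j$,
$$
\nabla_j\varphi=\frac{\nabla_jt}{h\circ f_j}-\frac{t(x)\,\nabla_jh}{h(x)\;h\circ f_j}. \tag{4.7}
$$
Both $\|1/(h\circ f_j)\|$ and $1/h(x)$ are at most $\|1/h\|<\infty$. Also $\|\nabla_jh\|=1-h(x)=Q_jt(x)$. By (4.4), (4.6) and the monotonicity of $\omega$, the second term of (4.7) has norm at most
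$$
CQ_jt(x)^2\le CQ_j\omega(x)\le CI_j .
$$

It remains to bound $\|(1-f_n)\nabla_jt\|$. Put $M=\lfloor1/Q_n\rfloor$ and split $t=t_-+t_+$, where $t_-=\sum_{k\le M}t_ks^k$. Let $T=[t_-]_{Q_j}$. By (2.1),
$$
\|(1-f_n)\nabla_jt_-\|\le2Q_nT .
$$
The series $t_+$ need not lie in $\mathcal A$. However, its coefficients decrease from index $M+1$ on, so $\|(1-s)t_+\|=2t_{M+1}$. Since $(1-f_{n-j})/(1-s)$ is a pgf,
$$
\|(1-f_n)(t_+\circ f_j)\|=\Bigl\|\Bigl(\frac{1-f_{n-j}}{1-s}\,(1-s)t_+\Bigr)\circ f_j\Bigr\|\le2t_{M+1}.
$$
Moreover $\|(1-f_n)\,t_+(x)\|\le2Q_nt_{M+1}/Q_j\le2t_{M+1}$. On the other hand,
$$
T\ge t_{M+1}Q_n\,\frac{M(M+1)}2\ge\frac{t_{M+1}}{4Q_n}.
$$
Combining these estimates gives $\|(1-f_n)\nabla_jt\|\le18\,Q_nT$.

Finally, for $k\le M$ we have $(1-Q_{n+j})^k\ge c_0$. So (4.6) and (2.1) give
$$
(1-Q_{n+j})^k-(1-Q_j)^k\ge c_0\{1-(1-c_0Q_j)^k\}\ge\tfrac12c_0^2\min(1,kQ_j).
$$
Multiplying by $t_k$ and summing, we get $\frac12c_0^2T\le t(1-Q_{n+j})-t(1-Q_j)\le I_j$. ∎

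*Proof of Theorem 4.1.* Write $\delta_n$ for the left side of (4.1). Put $\theta_n=Q_{2n}/Q_n$ and $\psi_n=\Psi_n(1-Q_n)$. Taking $s=1-Q_n$ in (4.5) gives
$$
Q_n\psi_n=\theta_n^{-1}-2+Q_n. \tag{4.8}
$$
By (2.4), (4.5) and Lemmas 4.6 and 4.4,
$$
\delta_n\le\|(1-f_n)\Psi_n\|\le CQ_n\{1+\Omega_n(1-Q_n)\}\le CQ_n(1+|\psi_n|). \tag{4.9}
$$
If $\theta_n\ge1/4$, this and (4.8) give the upper bound in (4.1). If $\theta_n<1/4$, that bound is trivial.

For the lower bound, recall that two pgfs differ on $[0,1]$ by at most the total variation distance. Evaluating at $1-Q_n$ gives
$$
\delta_n\ge\Bigl|\theta_n-\frac1{2-Q_n}\Bigr|=\frac{\theta_nQ_n|\psi_n|}{2-Q_n}. \tag{4.10}
$$
Hence $\delta_n\ge|\theta_n-\frac12|-Q_n$, and it remains to prove that $\delta_n\ge cQ_n$ for large $n$.

Let $\xi$ be generic. Then $\Omega_n(1-Q_n)\to\infty$. Indeed, if $B=\infty$ then $I_0\ge t(1-Q_n)-t(0)\to\infty$. If $B<\infty$ then $I_j\ge c_0Q_j$ and $\sum_jQ_j=\infty$. So $|\psi_n|\to\infty$ by Lemma 4.4, and (4.10) gives $\delta_n\ge\min(\frac14,\frac18Q_n|\psi_n|)\ge cQ_n$.

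Let $\xi$ be exceptional, so that $\varphi'$ is bounded on $[0,1]$. Given $s<1$, choose $m$ with $f_m(0)\ge s$. Then $0\le f_j(s)-f_j(0)\le Q_j-Q_{j+m}$, which is summable in $j$. Hence $\Psi_n(s)$ converges to a finite limit $\Psi(s)$. Telescoping gives $\Psi(s)-\Psi(f(s))=\varphi(s)-B$. Since $\varphi$ is not constant, $\Psi(s_0)\ne0$ for some $s_0\in(0,1)$.

For any $p$, (2.2) and (4.5) give
$$
g_n-\gamma_p=(1-g_n)(1-\gamma_p)\Bigl\{Q_n\Psi_n+(Q_n-p)\frac s{1-s}\Bigr\}. \tag{4.11}
$$
If $p\sim Q_n$, then $\gamma_p(s_0)\to0$, and $g_n(s_0)\to0$ by (4.5). Therefore
$$
d_{\rm TV}(Y_n,\operatorname{Ge}(p))\ge(1+o(1))\,Q_n|\Psi(s_0)|. \tag{4.12}
$$
Taking $p=Q_n$ completes the proof. ∎

*Proof of Theorem 4.2.* Write $\Delta_n$ for the distance in (4.2), $\gamma=\gamma_{p_n}$ and $\Omega_n=\Omega_n(1)$. Since $1/Q_n=1+\sum_{j<n}\varphi(f_j(0))$ and $\varphi(1)=B$, we have $\Psi_n(1)=Bn+1-1/Q_n$. Thus
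$$
Q_n/p_n-1=Q_n(\Psi_n(1)-1). \tag{4.13}
$$
By Lemma 4.4, the middle expression in (4.2) has the order $(1+\Omega_n)/n$.

By (2.2), $d_{\rm TV}(\operatorname{Ge}(p_n),\operatorname{Ge}(Q_n))\le|Q_n/p_n-1|$. The first two inequalities of (4.9) hold for every $\xi$, and $\Omega_n(s)$ increases with $s$. Hence $\Delta_n\le C(1+\Omega_n)/n$.

For the converse, (4.11) and (4.13) give
$$
g_n-\gamma=Q_n(1-g_n)\{(1-\gamma)\Psi_n+(\Psi_n(1)-1)\gamma\}. \tag{4.14}
$$
At $s=1-Q_n$, both $g_n$ and $\gamma$ tend to $1/2$. Lemma 4.4 gives $\epsilon\Psi_n(s)\ge-C$ and $\epsilon\Psi_n(1)\ge c\,\Omega_n-C$. Therefore $n\Delta_n\ge c\,\Omega_n-C$ for large $n$.

We also have $n\Delta_n\ge c$ for large $n$. For generic $\xi$ this holds because $\Omega_n\to\infty$. For linear fractional $\xi$ it follows from (4.14) with $\Psi_n=0$. In the remaining case it is (4.12). The two lower bounds together give $n\Delta_n\asymp1+\Omega_n$.

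It remains to evaluate $\Omega_n=\sum_{j<n}\int_{1-Q_j}^1\omega$, where $Q_j\asymp1/(j+1)$. In the generic case, uniformly in $x\in(0,1]$,
$$
\int_{1-x}^1\omega\;\asymp\;x+[t]_x\;=\;x+\mathbb E\sum_{k\ge1}(\xi-k-1)_+\min(1,kx)\;\asymp\;\mathbb E\{\xi^2\min(1,x\xi)\}.
$$
This gives the first case of (4.2).

In the exceptional case, concavity and (2.1) give $\int_{1-x}^1\omega\asymp x\,\omega(1-x)\asymp x[t']_x$. Uniformly in $k\ge2$ and $n\geq1$,
$$
\sum_{j=1}^n\frac1j\min\Bigl(1,\frac{k-1}j\Bigr)\asymp\log(1+k\wedge n).
$$
Hence
$$
1+\Omega_n\asymp1+\sum_{k\ge2}kt_k\log(1+k\wedge n)\asymp\mathbb E\{\xi^3\log(1+\xi\wedge n)\},
$$
which is the second case. ∎

*Proof of Theorem 4.3.* Put
$$
L_n=\sum_{j<n}Q_j\sim\frac{\log n}B,\qquad \nu_n=\frac1{L_n}\sum_{j<n}Q_jg_j .
$$
Then $\nu_n$ is a pgf with mean $n/L_n$. By Lemma 4.5, $\|\Psi_n-\chi B^2L_n\nu_n\|=o(\log n)$. With $\gamma=\gamma_{p_n}$, (2.2) gives $\|\gamma(1-\nu_n)\|\le2p_nn/L_n\to0$. Also $\|g_n-\gamma\|\to0$ by Theorem 4.2.

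So the expression in braces in (4.14) equals $\chi B^2L_n\nu_n+o(\log n)$ in norm, and $(1-g_n)\nu_n=\nu_n-\gamma+o(1)$. Therefore
$$
\Bigl\|g_n-\gamma-\chi\,\frac{\log n}n\,(\nu_n-\gamma)\Bigr\|=o\Bigl(\frac{\log n}n\Bigr). \tag{4.15}
$$
Let $K_n=\{k:k\le n/\sqrt{\log n}\}$. By Markov's inequality the mass of $K_n$ under $\nu_n$ tends to $1$, while its mass under $\gamma$ tends to $0$. Hence $\|\nu_n-\gamma\|\to2$, which proves that the first limit is $|\chi|$.

Now let $p=p(n)$ satisfy $d_{\rm TV}(Y_n,\operatorname{Ge}(p))\le d_{\rm TV}(Y_n,\operatorname{Ge}(p_n))$. Evaluating the second identity of (2.2) at $s=1-p_n$ gives, for large $n$,
$$
\frac{|p-p_n|}{3(p+p_n)}\le d_{\rm TV}(\operatorname{Ge}(p),\operatorname{Ge}(p_n))=O\Bigl(\frac{\log n}n\Bigr).
$$
By the same identity, the masses of $K_n$ under $\operatorname{Ge}(p)$ and $\operatorname{Ge}(p_n)$ differ by at most
$$
2\,|1-p/p_n|\operatorname{Ge}(p_n)\{K_n\}=o(n^{-1}\log n).
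$$
So (4.15) gives $|\mathbb P(Y_n\in K_n)-\operatorname{Ge}(p)\{K_n\}|=(|\chi|+o(1))\,n^{-1}\log n$. This proves that the second limit is also $|\chi|$. ∎

## 5. Application to the preferential attachment random graph model

We use the model of [2] and [11, Section 6]. The graph $G_1$ is a single node with a loop, and so has degree $2$. To form $G_{n+1}$, a new node sends one edge. The edge goes to any given old node of degree $k$ with probability $k/(2n+1)$, and it is a loop with probability $1/(2n+1)$.

Let $W_n$ be the total degree of a uniformly chosen node of $G_n$. Its limit is the Yule–Simon law
$$
\pi_k=\frac4{k(k+1)(k+2)},\qquad k\ge1,
$$
which is a mixture of geometric laws.

**Theorem 5.1.** *For every $n\ge1$,*
$$
\frac2{3n}\le d_{\rm TV}(W_n,\pi)\le\frac{11}{12n}.
$$

**Remark 5.1.** The logarithm in [11, Theorem 6.1] comes from adding the errors for the individual nodes. We avoid it by using the standard recursion for the expected degree counts. Finite-size corrections for closely related models were derived from such recursions by Krapivsky and Redner [7].

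*Proof of Theorem 5.1.* Let $N_n(k)=n\,\mathbb P(W_n=k)$ and $e_1(k)=I_{k=1}$. For a sequence $v$ with $v(0)=0$, define
$$
(T_nv)(k)=\Bigl(1-\frac k{2n+1}\Bigr)v(k)+\frac{k-1}{2n+1}\,v(k-1).
$$
The attachment rule gives $N_{n+1}=T_n(N_n+e_1)$. The identity $(k+2)\pi_k=(k-1)\pi_{k-1}+2e_1(k)$ gives $T_n\{(n+\frac12)\pi\}=(n+\frac32)\pi-e_1$. Hence the sequence
$$
E_n=N_n+e_1-(n+\tfrac12)\pi
$$
satisfies $E_{n+1}=T_nE_n$.

We have $E_1(1)=0$ and $E_1(2)=3/4$, so $E_n(1)=0$ for all $n$. Degrees in $G_n$ are at most $n+1$, so $E_n(k)<0$ for $k\ge n+2$.

For $k\le n+2$ the coefficients in $T_n$ are non-negative. Positive parts therefore satisfy $E_{n+1}^+(k)\le(T_nE_n^+)(k)$ for these $k$. Summing over $k\le n+2$ gives
$$
\sum_kE_{n+1}^+(k)\le\sum_kE_n^+(k)\le\dots\le\sum_kE_1^+(k)=\frac34 .
$$

Finally,
$$
n\{\mathbb P(W_n=k)-\pi_k\}=E_n(k)+\tfrac12\pi_k-e_1(k).
$$
At $k=1$ this equals $-2/3$, which gives the lower bound. The positive parts sum to at most $\frac34+\frac12\sum_{k\ge2}\pi_k=\frac{11}{12}$, which gives the upper bound. ∎

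## References

[1] Betken, C., Döring, H. and Ortgiese, M. Fluctuations in a general preferential attachment model via Stein's method. arXiv:1805.01341.

[2] Bollobás, B., Riordan, O., Spencer, J. and Tusnády, G. (2001). The degree sequence of a scale-free random graph process. *Random Structures Algorithms* **18** 279–290.

[3] Cardona-Tobón, N., Jaramillo, A. and Palau, S. Rates on Yaglom's limit for Galton–Watson processes in a varying environment. arXiv:2305.11801.

[4] Daly, F. and Lefèvre, C. On geometric-type approximations with applications. arXiv:2309.07611.

[5] Kersting, G. (2020). A unifying approach to branching processes in a varying environment. *J. Appl. Probab.* **57** 196–220.

[6] Kesten, H., Ney, P. and Spitzer, F. (1966). The Galton–Watson process with mean one and finite variance. *Theory Probab. Appl.* **11** 513–540.

[7] Krapivsky, P.L. and Redner, S. (2002). Finiteness and fluctuations in growing networks. *J. Phys. A* **35** 9517–9534.

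[8] Nagaev, S.V. and Vakhtel, V.I. (2006). On the local limit theorem for a critical Galton–Watson process. *Theory Probab. Appl.* **50** 400–419.

[9] Peköz, E.A. (1996). Stein's method for geometric approximation. *J. Appl. Probab.* **33** 707–713.

[10] Peköz, E.A. and Röllin, A. (2011). New rates for exponential approximation and the theorems of Rényi and Yaglom. *Ann. Probab.* **39** 587–608.

[11] Peköz, E.A., Röllin, A. and Ross, N. (2013). Total variation error bounds for geometric approximation. *Bernoulli* **19** 610–632.

[12] Ross, N. (2013). Power laws in preferential attachment graphs and Stein's method for the negative binomial distribution. *Adv. in Appl. Probab.* **45** 876–893.

[13] Rudin, W. (1991). *Functional Analysis*, 2nd ed. New York: McGraw-Hill.

[14] Slack, R.S. (1968). A branching process with mean one and possibly infinite variance. *Z. Wahrsch. Verw. Gebiete* **9** 139–145.

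[15] Xia, Z. and Zhang, M. (2026). Local limit theorem for branching processes in varying environments. arXiv:2611.01455.
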